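\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\case}[1]{\vspace{6pt}\noindent\textit{#1}}

\title{Virtual Crossing Numbers of Knotoid Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joining the ends of a knotoid through virtual crossings produces a virtual knot. We prove that the virtual crossing number of this knot equals the height of the knotoid. We also show that virtual crossing number is additive for such knots, and we compute it for all of their satellites.
\end{abstract}

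\maketitle

\section{Introduction}

Virtual knots were defined by Kauffman in \cite{Kau99} using diagrams with two kinds of crossings, classical and virtual. The \emph{virtual crossing number} $v(K)$ is the least number of virtual crossings in a diagram of $K$. Determining it is one of the problems collected in \cite{FIKM14}, and lower bounds have been given in \cite{Miy08}, \cite{DK09}, \cite{AM09}, \cite{ST12}, \cite{Man12}, and \cite{BDG15}.

\subsection{Height and Virtual Closure}

A \emph{knotoid}, in the sense of Turaev \cite{Tur12}, is given by a knot-like diagram on $S^2$ that runs from a \emph{tail} to a \emph{head} instead of closing up. Such diagrams are considered up to isotopy and up to Reidemeister moves that avoid the two ends. A \emph{shortcut} is a simple arc from tail to head in general position with the diagram.

The \emph{height} $h(k)$ of a knotoid $k$ is the least number of times that the interior of a shortcut crosses a diagram of $k$. Each of these crossings has a sign. Following Linov \cite{Lin20}, we write $h_+(k)$ and $h_-(k)$ for the least possible numbers of positive and of negative crossings, minimized separately.

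\begin{defn}
The \emph{virtual closure} $\bar k$ is the virtual knot obtained by adding a shortcut to a diagram of $k$ and declaring all crossings on the shortcut to be virtual.
\end{defn}

\begin{defn}
Let $J$ be an oriented virtual knot diagram with $n$ marked points away from its crossings. To \emph{insert} knotoids $k_1, \ldots, k_n$ into $J$, we cut $J$ at the $i$th point and reconnect it through a diagram of $k_i$, from tail to head. All crossings on the connecting arcs are virtual.
\end{defn}

\subsection{Main Results}

The definitions give $v(\bar k) \leq h(k)$, and G\"ug\"umc\"u and Kauffman \cite{GK17} used virtual knot invariants to estimate heights. As far as we know, it has remained open whether this inequality can be strict. The closest earlier result is due to Korablev and May \cite{KM17}, who showed that $\bar k$ is non-classical when $h(k) > 0$. We prove that equality always holds.

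\begin{thm}\label{thm:closure}
Every knotoid $k$ satisfies $v(\bar k) = h(k)$.
\end{thm}

The virtual crossings required by a knotoid cannot be removed by making it part of a larger knot, and they cannot be shared with another knotoid.

\begin{thm}\label{thm:insertion}
If $K$ is obtained by inserting $k_1, \ldots, k_n$ into a virtual knot diagram $J$, then
$$v(K) \geq h(k_1) + \cdots + h(k_n).$$
Equality holds if $J$ has no virtual crossings.
\end{thm}

Cutting $\bar k$ at a point of the shortcut gives a long virtual knot. By Theorem \ref{thm:insertion}, virtual crossing number is additive under concatenation of these long knots. Afanasiev \cite{Afa09} studied minimal long diagrams by means of a polynomial bound; here no bound needs to be assumed sharp.

Satellites of virtual knots are defined in Section \ref{sec:satellite-defn}. For the knots above, their virtual crossing numbers depend on the pattern only through its wrapping number.

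\begin{thm}\label{thm:satellite}
Let $K$ be obtained by inserting knotoids into a diagram with no virtual crossings. If $S$ is a satellite of $K$ with wrapping number $\omega$, then $v(S) = \omega^2 v(K)$.
\end{thm}

For an arbitrary companion we have the following bound, which is attained for every $\omega$.

\begin{thm}\label{thm:general}
If $S$ is a satellite of a non-classical virtual knot and has wrapping number $\omega$, then $v(S) \geq \omega^2$.
\end{thm}

\subsection{Organization}

Section \ref{sec:background} reviews knots in thickened surfaces and sets up the cut-and-paste operation used throughout. In Section \ref{sec:bound}, we associate a convex set of homology classes to a virtual knot and use it to bound $v$. Section \ref{sec:heights} locates two points of this set using the signed heights, which proves Theorems \ref{thm:closure} and \ref{thm:insertion}. Theorems \ref{thm:satellite} and \ref{thm:general} are proved in Section \ref{sec:satellites}, and Section \ref{sec:examples} gives examples.

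\section{Background on Knots in Thickened Surfaces}\label{sec:background}

\subsection{Representatives}

Let $F$ be a closed, connected, oriented surface, and let $I = [0,1]$. An oriented knot $K \subset F \times I$ represents a virtual knot. We write $\kappa \in H_1(F)$ for its homology class, and we denote the intersection form on $H_1(F;\R)$ by a dot.

Suppose $K$ can be isotoped off $\gamma \times I$ for some essential simple closed curve $\gamma \subset F$. Then we may \emph{destabilize}: cut $F$ along $\gamma$, cap off with disks, and keep the component carrying $K$. This lowers the genus. Virtual knots correspond to knots in thickened surfaces up to isotopy, orientation-preserving homeomorphism of surfaces, and destabilization (\cite{CKS02}). A representative that cannot be destabilized is \emph{irreducible}.

\begin{thm}[Kuperberg \cite{Kup03}]\label{thm:kuperberg}
Any two irreducible representatives of a virtual knot are related by an isotopy and an orientation-preserving homeomorphism of surfaces.
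\end{thm}

The classical knots are those whose irreducible representative has genus $0$.

\subsection{Spanning Annuli}

A \emph{spanning annulus} is an oriented, properly embedded annulus in $F \times I$ whose boundary consists of an essential curve in $F \times 0$ and an essential curve in $F \times 1$. A \emph{family} is a finite disjoint union $B$ of spanning annuli, and $[B] \in H_1(F)$ is the class of its bottom boundary. Families are always taken to be transverse to $K$. We write $n_\pm(B)$ for the numbers of positive and negative points of $B \cap K$, with signs chosen so that
\begin{equation}\label{eq:net}
n_+(B) - n_-(B) = \kappa \cdot [B].
\end{equation}

If a spanning annulus lies over the interior of a compact subsurface $G \subseteq F$, then it can be carried to a product $\gamma \times I$ by an isotopy of $G \times I$ fixing $\partial G \times I$ (\cite[Section 3]{Wal68}). In particular, a representative is irreducible exactly when every spanning annulus meets $K$.

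Let $B$ and $C$ be families in general position with each other and with $K$. Call a component of $B \cap C$ \emph{trivial} if it is a nullhomotopic circle, or an arc with both ends on the same component of $F \times \partial I$. Every other component is either a \emph{spanning arc}, which joins bottom to top, or a core circle of both annuli containing it. A trivial component cuts off a disk $E \subset C$ and a disk $E' \subset B$. If $E$ contains no other component of $B \cap C$, we may replace $E'$ by $E$ and push the result slightly off $C$. We call this an \emph{exchange}.

\begin{lem}\label{lem:exchange}
An exchange turns $B$ into a family whose boundary curves are homotopic to those of $B$ and which meets $C$ in fewer components. The old and new disks have the same algebraic intersection number with $K$.
\end{lem}

\begin{proof}
The new surface is embedded because the interior of $E$ misses $B$, and the chosen component of $B \cap C$ has disappeared. If that component is a circle, then $E \cup E'$ is a sphere. If it is an arc, then $E \cup E'$ is a properly embedded disk, and its boundary bounds a disk in $F \times \partial I$. The latter disk provides the homotopy of boundary curves and completes $E \cup E'$ to a sphere. In both cases the sphere has algebraic intersection number $0$ with $K$.
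\end{proof}

\subsection{Knotoid Regions}

A \emph{knotoid region} for $K \subset F \times I$ is an annulus $Z \subset F$ such that $K \cap (Z \times I)$ is a single arc joining the two components of $\partial Z \times I$. These components are the \emph{walls} of the region, and we require $K$ to cross them transversely. Projecting the arc to $Z$ and collapsing each boundary circle to a point gives a knotoid. It does not change under isotopies of $Z \times I$ that preserve the top, the bottom, and each wall.

If $K$ is obtained by inserting $k_1, \ldots, k_n$ into $J$, then it has a representative with disjoint knotoid regions $Z_1, \ldots, Z_n$ giving these knotoids. To build one, draw $J$ on a surface and cut a small gap at each marked point. Delete disks around the two ends of the $i$th gap, delete disks around the two ends of a diagram of $k_i$ on $S^2$, and glue in the resulting annulus as a handle.

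We will use the following fact about the knotoids themselves.

\begin{thm}[Linov {\cite[Theorem 1.3]{Lin20}}]\label{thm:linov}
The signed heights of any knotoid $k$ add up to its height: $h_+(k) + h_-(k) = h(k)$.
\end{thm}

\subsection{Satellites}\label{sec:satellite-defn}

A \emph{satellite} of $K \subset F \times I$ is a knot $S$ in the interior of a tubular neighborhood $V$ of $K$. Its \emph{wrapping number} $\omega$ is the least number of points in which it meets a meridian disk of $V$. Equivalences between representatives of $K$ carry $V$ along, so the virtual knot $S$ appears as a satellite in every representative of $K$.

Cutting $V$ along a minimal meridian disk leaves a classical tangle with $\omega$ endpoints on each side. Given any virtual diagram of $K$, we may therefore draw $S$ by taking $\omega$ parallel strands along the diagram and placing a classical tangle in a small box. Each virtual crossing of $K$ produces $\omega^2$ virtual crossings, so
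\begin{equation}\label{eq:satellite-upper}
v(S) \leq \omega^2 v(K).
\end{equation}

\section{A Bound on Virtual Crossings}\label{sec:bound}

\begin{defn}
For an irreducible representative $K \subset F \times I$, let $P(K)$ be the set of classes $\eta \in H_1(F;\R)$ such that
$$\eta \cdot [B] \leq |B \cap K|$$
for every spanning annulus $B$. Set
$$\lambda(K) = \tfrac12 \max\{\, |\eta \cdot \eta'| : \eta, \eta' \in P(K) \,\}.$$
\end{defn}

The set $P(K)$ is compact and convex. It is symmetric about the origin, since annuli can be reoriented. By Theorem \ref{thm:kuperberg}, $\lambda$ is an invariant of virtual knots.

\begin{prop}\label{prop:bound}
For every virtual knot $K$, $v(K) \geq \lambda(K)$.
\end{prop}

To prove this, we compare both sides with a quantity defined from diagrams. Let $D$ be a knot diagram on a closed surface, regarded as a graph. A \emph{flow} on $D$ is a real $1$-cycle whose coefficient on each edge lies in $[-1,1]$. Let $\mu(D)$ be half the largest intersection number of the homology classes of two flows.

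\begin{lem}\label{lem:handles}
If $K$ has a virtual diagram with $r$ virtual crossings, then it has a diagram $D$ on a surface with $\mu(D) \leq r$.
\end{lem}

\begin{proof}
At each virtual crossing, attach a handle to $S^2$ and let it carry one strand over the other. Let $m_j$ be a meridian of the $j$th handle. Let $l_j$ run along that handle, avoiding the strand on it, and return between the feet of the handle across the other strand. Suitably oriented, these curves form a symplectic basis, and each meets $D$ once. A flow thus has intersection number in $[-1,1]$ with each of them. For any two flows $f$ and $f'$,
$$|f \cdot f'| \leq \sum_{j=1}^r \bigl|(f \cdot m_j)(f' \cdot l_j) - (f \cdot l_j)(f' \cdot m_j)\bigr| \leq 2r,$$
which is the desired bound.
\end{proof}

The surface in Lemma \ref{lem:handles} need not be irreducible. We pass to the irreducible one by a covering space form of Manturov's projection \cite{Man13}. That operation makes some classical crossings virtual, so it gives no direct control of virtual crossings. It does control $\mu$.

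\begin{lem}\label{lem:lifting}
Suppose $K \subset F \times I$ destabilizes to $K' \subset F' \times I$. For each diagram $D$ of $K$ on $F$, there is a diagram $D'$ of $K'$ on $F'$ with $\mu(D') \leq \mu(D)$.
\end{lem}

\begin{proof}
Position $K$ so that it projects to $D$. By assumption, $K$ is isotopic to a knot $K_1 \subset G \times I$, where $G$ is a component of the complement of an open annulus around an essential curve, and $F'$ is $G$ with its boundary capped off.

Let $p : \widetilde F \to F$ be the cover corresponding to the subgroup $\pi_1(G)$. Then $G$ lifts homeomorphically, and $\widetilde F$ consists of this lift together with open collars. We may thus identify $\widetilde F$ with the complement in $F'$ of the centers of the caps. The isotopy from $K_1$ to $K$ lifts to $\widetilde F \times I$, and every stage of the lift is embedded because it projects to an embedding. Its last stage is a knot isotopic to $K'$ in $F' \times I$. Let $D'$ be the diagram of this knot.

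Away from finitely many points, $p$ maps $D'$ bijectively onto $D$. Hence it takes flows to flows. Every class in $H_1(\widetilde F;\R)$ is supported in $G$, and both $p$ and the inclusion $\widetilde F \subset F'$ restrict to orientation-preserving embeddings of $G$. So two flows on $D'$ have the same intersection number in $F'$ as their images have in $F$.
\end{proof}

The next lemma is an instance of the duality between flows and transverse curves on a surface; compare \cite{Sch93} and \cite{CD16}.

\begin{lem}\label{lem:duality}
If $D$ is a diagram of an irreducible representative $K \subset F \times I$, then every class in $P(K)$ is represented by a flow on $D$.
\end{lem}

\begin{proof}
We may assume that $F$ has positive genus. Irreducibility then implies that all faces of $D$ are disks. The classes of flows form a compact convex set. By the separation theorem, it is enough to show that for $\eta \in P(K)$ and $\alpha \in H_1(F;\R)$,
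$$\eta \cdot \alpha \leq M, \qquad \text{where } M = \max\{\, f \cdot \alpha : f \text{ is a flow} \,\}.$$

Give the real $1$-chains on $D$ the supremum norm. On the subspace of cycles, the functional $f \mapsto f \cdot \alpha$ has norm $M$. By the Hahn--Banach theorem, it extends to a $1$-cochain $u$ with $\sum_e |u(e)| = M$. This cochain vanishes on the boundary of each face, so we may view it as a real $1$-cycle on the dual graph. That cycle represents $\alpha$.

Orient each dual edge so that its coefficient is nonnegative. By repeatedly subtracting directed simple cycles, we can write $u = \sum_j t_j \gamma_j$ with $t_j > 0$, where each $\gamma_j$ is a simple closed curve and
$$\sum_j t_j\, |\gamma_j \cap D| = M.$$
If $\gamma_j$ is essential, then $\gamma_j \times I$ is a spanning annulus, so $\eta \cdot \gamma_j \leq |\gamma_j \cap D|$. Otherwise $\eta \cdot \gamma_j = 0$. Summing over $j$ gives $\eta \cdot \alpha \leq M$.
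\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Lemma \ref{lem:handles} provides a diagram on a surface with $\mu \leq v(K)$. Destabilizing as often as possible and applying Lemma \ref{lem:lifting} each time, we reach a diagram $D$ of the irreducible representative with $\mu(D) \leq v(K)$. By Lemma \ref{lem:duality}, $\lambda(K) \leq \mu(D)$.
\end{proof}

\section{Spanning Annuli and Signed Heights}\label{sec:heights}

In this section, $K \subset F \times I$ has disjoint knotoid regions $Z_1, \ldots, Z_n$ with knotoids $k_1, \ldots, k_n$. Let $a_i$ be the class of the core of $Z_i$, oriented so that $a_i \cdot \kappa = 1$. The cores are essential, so the walls form a family $W$. Each wall meets $K$ once.

\begin{lem}\label{lem:walls}
For any spanning annulus $B$, there is a spanning annulus $B'$ with $[B'] = [B]$ and $n_\pm(B') \leq n_\pm(B)$ such that $B' \cap W$ has no trivial components.
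\end{lem}

\begin{proof}
If there is a trivial component, choose one whose disk $E \subset W$ is innermost and perform an exchange. The disk $E$ meets $K$ at most once. If it does meet $K$, then by Lemma \ref{lem:exchange} the discarded disk had an intersection of the same sign. So neither $n_+$ nor $n_-$ increases, and we may repeat until no trivial components remain.
\end{proof}

A spanning arc of an annulus crosses every core circle. Therefore $B' \cap W$ consists entirely of core circles or entirely of spanning arcs. When there are arcs, they cut $B'$ into rectangles. Call a rectangle in $Z_i \times I$ \emph{forward} if its bottom edge runs from the tail wall to the head wall, \emph{backward} if it runs the other way, and \emph{returning} if both of its ends are on one wall.

\begin{lem}\label{lem:rectangles}
A forward rectangle in $Z_i \times I$ has at least $h_+(k_i)$ positive and $h_-(k_i)$ negative intersections with $K$. A backward rectangle has at least $h_-(k_i)$ positive and $h_+(k_i)$ negative intersections.
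\end{lem}

\begin{proof}
A forward rectangle is a meridian disk of the solid torus $Z_i \times I$ whose boundary crosses each of the four corner circles once. An isotopy preserving the top, bottom, and walls therefore carries it to $s \times I$, where $s$ is an arc running across $Z_i$ from the tail side to the head side. After this isotopy, the strand of $K$ projects to a diagram of $k_i$, and $s$ is a shortcut for it. The intersections of the rectangle with $K$ become the crossings on $s$, and we take the sign convention for shortcuts to agree with \eqref{eq:net}. For a backward rectangle, reverse the orientation.
\end{proof}

To apply Proposition \ref{prop:bound}, we need the knotoid regions to survive destabilization.

\begin{lem}\label{lem:survival}
Suppose a virtual knot has a representative with disjoint knotoid regions giving $k_1, \ldots, k_n$, all of positive height. Then it has an irreducible representative with the same property.
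\end{lem}

\begin{proof}
Among representatives with such regions, choose one of least genus, and suppose it is not irreducible. Choose a spanning annulus $B$ that misses $K$ and meets $W$ in as few components as possible. By the proof of Lemma \ref{lem:walls}, none of these components is trivial. None is a core circle, since that would give $[B] = \pm a_i$ for some $i$, whereas $\kappa \cdot [B] = 0$. By Lemma \ref{lem:rectangles} and Theorem \ref{thm:linov}, there are no forward or backward rectangles.

A returning rectangle cuts off a ball from $Z_i \times I$ that misses the opposite wall. The strand $K \cap (Z_i \times I)$ is connected, misses the rectangle, and reaches the opposite wall, so it misses the ball. Pushing $B$ across an innermost such ball would reduce $B \cap W$. Hence there are no rectangles, and $B$ misses $W$.

Since $[B] \neq \pm a_i$, the annulus $B$ is not contained in any $Z_i \times I$. We can therefore make it a product by an isotopy supported outside the regions and then destabilize along it. Every region meets $K$, so every region remains in the new representative. This contradicts the choice of genus.
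\end{proof}

\begin{prop}\label{prop:heights}
If $K$ is obtained by inserting $k_1, \ldots, k_n$ into a virtual knot diagram, then $\lambda(K) \geq \sum_i h(k_i)$.
\end{prop}

\begin{proof}
Knotoids of height $0$ can be regarded as part of the ambient diagram. By Lemma \ref{lem:survival}, we may work in an irreducible representative with knotoid regions for the others. Define
$$x = \sum_i h_+(k_i)\, a_i, \qquad y = \sum_i h_-(k_i)\, a_i.$$
We claim that every spanning annulus $B$ satisfies
\begin{equation}\label{eq:signed}
n_+(B) \geq x \cdot [B] \qquad \text{and} \qquad n_+(B) \geq -y \cdot [B].
\end{equation}
By Lemma \ref{lem:walls}, we may assume that $B \cap W$ has no trivial components.

\case{Case 1: $B \cap W$ is empty or consists of circles.}

Here $B$ either misses the walls or has $[B] = \pm a_j$ for some $j$. In both situations $a_i \cdot [B] = 0$ for all $i$, so \eqref{eq:signed} holds.

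\case{Case 2: $B \cap W$ consists of spanning arcs.}

Let $p_i$ and $q_i$ be the numbers of forward and backward rectangles in $Z_i \times I$. Then $a_i \cdot [B] = p_i - q_i$, and Lemma \ref{lem:rectangles} gives
$$n_+(B) \geq \sum_i \bigl(p_i\, h_+(k_i) + q_i\, h_-(k_i)\bigr).$$
This implies both inequalities in \eqref{eq:signed}.

\vspace{6pt}

By \eqref{eq:net}, $|B \cap K| = 2n_+(B) - \kappa \cdot [B]$. So \eqref{eq:signed} says that $2x - \kappa$ and $-2y - \kappa$ belong to $P(K)$. The regions are disjoint, so $x \cdot y = 0$, and
$$(2x - \kappa) \cdot (-2y - \kappa) = -2(x + y) \cdot \kappa = -2\sum_i \bigl(h_+(k_i) + h_-(k_i)\bigr).$$
The proposition now follows from Theorem \ref{thm:linov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:insertion}]
Propositions \ref{prop:bound} and \ref{prop:heights} give the inequality. For the equality, close up each $k_i$ along a shortcut realizing its height. Cut the resulting diagram on $S^2$ at a point of the shortcut, move that point to infinity, and place the long diagram in a small disk around the $i$th marked point of $J$. If $J$ has no virtual crossings, this diagram of $K$ has exactly $\sum_i h(k_i)$ of them.
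\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
The closure $\bar k$ is the result of inserting $k$ into a round circle.
\end{proof}

\section{Bounds for Satellites}\label{sec:satellites}

\subsection{Wrapping Number}

The following lemma adapts an argument of Schubert \cite{Sch53} to spanning annuli.

\begin{lem}\label{lem:wrapping}
Let $K \subset F \times I$ be irreducible, and let $S$ be a satellite of $K$ with wrapping number $\omega$. For any spanning annulus $B$ transverse to $S$, there is a spanning annulus $B'$ with the same boundary such that $\omega\, |B' \cap K| \leq |B \cap S|$.
\end{lem}

\begin{proof}
Let $T = \partial V$, and make $B$ transverse to $T$. If some circle of $B \cap T$ bounds a disk in $T$, choose an innermost one. It also bounds a disk in $B$, which we replace by the disk in $T$ and push off $T$. This does not increase $|B \cap S|$. We may therefore assume that all circles of $B \cap T$ are essential in $T$, and hence parallel there.

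\case{Case 1: $B \cap T$ is empty.}

Then $B$ misses $V$, and we take $B' = B$.

\case{Case 2: The circles are meridians of $V$.}

Each circle is nullhomotopic, so it bounds a disk in $B$. Let $E_1, \ldots, E_m$ be the maximal disks of this kind. Each $E_j$ contains an innermost one. An innermost disk cannot lie outside $V$, because together with a meridian disk it would form a sphere meeting $K$ once. So it is a meridian disk of $V$, and $|B \cap S| \geq \omega m$.

The complement of the $E_j$ in $B$ lies outside $V$. Cap it off with $m$ disjoint meridian disks, each meeting $K$ once, to obtain $B'$.

\case{Case 3: The circles are not meridians.}

We show that this case does not occur. If some circle bounds a disk in $B$, then an innermost such disk lies outside $V$. Compressing $T$ along it gives a sphere bounding a ball that contains $K$, contrary to irreducibility.

Otherwise all of the circles are cores of $B$. The lowest one is joined to the bottom curve of $B$ by an annulus outside $V$. An essential simple closed curve on $F$ is not a proper power in $\pi_1(F)$, so this circle is a longitude of $V$. Then $K$ is isotopic to a simple closed curve in a level surface, and it misses the product annulus over a parallel curve. This again contradicts irreducibility.
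\end{proof}

\begin{prop}\label{prop:satellite}
If $S$ is a satellite of $K$ with wrapping number $\omega$, then $\lambda(S) \geq \omega^2 \lambda(K)$.
\end{prop}

\begin{proof}
Assume $\omega \geq 1$, and form $S$ in the irreducible representative of $K$. By Lemma \ref{lem:wrapping}, every spanning annulus meets $S$, so this representative of $S$ is also irreducible. The same lemma shows that $\omega\eta \in P(S)$ whenever $\eta \in P(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:satellite}]
By Proposition \ref{prop:heights} and Theorem \ref{thm:insertion}, $\lambda(K) \geq v(K)$. Therefore
$$v(S) \geq \lambda(S) \geq \omega^2 \lambda(K) \geq \omega^2 v(K),$$
and \eqref{eq:satellite-upper} is the reverse inequality.
\end{proof}

\subsection{Integrality}

To prove Theorem \ref{thm:general}, we describe $P(K)$ as the dual ball of a norm, following the construction of Thurston \cite{Thu86}. For $\alpha \in H_1(F;\Z)$, let $N(\alpha)$ be the minimum of $|B \cap K|$ over families $B$ with $[B] = \alpha$.

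\begin{lem}\label{lem:norm}
The function $N$ is subadditive, and $N(m\alpha) = |m|\,N(\alpha)$ for every integer $m$.
\end{lem}

\begin{proof}
Take minimizing families $B$ and $C$ for two classes, with as few components of intersection as possible. Suppose some component is trivial. Among all disks cut off from $B$ or $C$ by trivial components, choose one meeting $K$ the fewest times and minimal under inclusion. It contains no other component of $B \cap C$. The corresponding exchange simplifies $B \cap C$ without adding intersections with $K$, which is a contradiction.

So all components are spanning arcs or core circles. The oriented cut-and-paste sum of $B$ and $C$ is then assembled from rectangles glued along spanning arcs and annuli glued along cores. Each of its components is an annulus or a torus. Those that are not spanning annuli have nullhomologous bottom boundary, and discarding them leaves a family in the class $[B] + [C]$. This proves subadditivity.

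Reversing orientations gives $N(-\alpha) = N(\alpha)$. Now let $B$ represent $m\alpha$, with $m > 0$. Label each component of the complement of $B$ by the intersection number with $B$, modulo $m$, of a path to it from a basepoint. For each $j \in \Z/m\Z$, the annuli leading from label $j$ to label $j+1$ form a family representing $\alpha$. Hence $N(m\alpha) \geq mN(\alpha)$, and subadditivity gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Propositions \ref{prop:bound} and \ref{prop:satellite}, it suffices to show that $\lambda(K) \geq 1$ when the irreducible representative of $K$ has positive genus.

An integer-valued seminorm on a lattice is the maximum of finitely many integral linear functionals (\cite[Sections 1--2]{Thu86}). The set $P(K)$ is defined by the inequalities $\eta \cdot \alpha \leq N(\alpha)$, and the intersection form is unimodular, so $P(K)$ is a polytope with integral vertices. By irreducibility, $N(\alpha) > 0$ for every nonzero integral $\alpha$. The vertices therefore span $H_1(F;\R)$, and two of them, $\eta$ and $\eta'$, satisfy $\eta \cdot \eta' \neq 0$.

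We have $\eta \cdot \alpha = N(\alpha)$ for all integral $\alpha$ in some open cone, and such a cone meets every residue class modulo $2$. Also $N(\alpha) \equiv \kappa \cdot \alpha \pmod 2$ by \eqref{eq:net}. Thus $\eta \equiv \kappa \pmod 2$, and likewise for $\eta'$. It follows that $\eta \cdot \eta'$ is even, so $|\eta \cdot \eta'| \geq 2$.
\end{proof}

\section{Examples of Genus One}\label{sec:examples}

\begin{exmp}
The virtual trefoil is the closure of a two-crossing knotoid of height $1$. Theorem \ref{thm:satellite} shows that each of its satellites has virtual crossing number exactly $\omega^2$, so Theorem \ref{thm:general} is sharp.

Wrapping numbers multiply under iteration (\cite{Sch53}). An $m$-fold Whitehead double of the virtual trefoil therefore has virtual crossing number $4^m$, although it lies in a thickened torus. For $m \geq 1$ these knots are nullhomologous. Their generalized Alexander polynomials vanish (\cite{SW06}), and their Miyazawa polynomials reduce to Jones polynomials (\cite{NNST12}), so the degree bounds from those two invariants are zero.
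\end{exmp}

\begin{exmp}
The Kinoshita knotoid has $h_+ = h_- = 1$ (\cite[Section 6]{Lin20}). Its virtual closure has virtual crossing number $2$, and inserting $n$ copies of it into a circle gives a virtual knot with virtual crossing number $2n$. Both signed heights are needed in this computation: pairing either of the two classes from Proposition \ref{prop:heights} with $\kappa$ alone would give a lower bound of only $n$.
\end{exmp}

We have not proved that $v$ is additive for arbitrary long virtual knots, or that \eqref{eq:satellite-upper} is an equality for arbitrary companions. By Propositions \ref{prop:bound} and \ref{prop:satellite}, the latter holds whenever $\lambda(K) = v(K)$.

\end{document}
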